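\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\Lie}{\mathcal L}
\newcommand{\ps}{\pi^{\sharp}}
\newcommand{\dv}{\operatorname{div}}

\title{A direct construction of the modular class\\
of a twisted Poisson structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kosmann-Schwarzbach and
Laurent-Gengoux that the modular section of a Lie algebroid with a
twisted Poisson structure is a cocycle whose class does not depend on
the volume form. The proof uses Cartan's formulas and the fact that
the exterior square of a skew-symmetric map is symmetric.
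\medskip

\noindent{\it R\'esum\'e.}
Nous d\'emontrons, par un court calcul de Cartan, que la section
modulaire d'une structure de Poisson tordue est un cocycle dont la
classe ne d\'epend pas de la forme volume.
\end{abstract}

\section{Introduction}

The purpose of this note is to obtain the modular class of a twisted
Poisson structure directly from the definitions, on an arbitrary Lie
algebroid.

The modular vector fields of a Poisson manifold go back to Koszul
\cite{Ko}, and their class to Weinstein \cite{W}. Evens, Lu and
Weinstein \cite{ELW} attached such a class to every Lie algebroid. In a
{\it twisted Poisson structure}, as studied by \v Severa and Weinstein
\cite{SW} on manifolds and by Roytenberg \cite{R} on Lie algebroids, the
Schouten square of the bivector $\pi$ is prescribed by a closed 3-form
$\psi$. The section $X_{\pi,\lambda}$ which the usual recipe associates
to a volume form $\lambda$ may then fail to be a cocycle.
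Kosmann-Schwarzbach and Laurent-Gengoux found a correction term
$Y_{\pi,\psi}$, and proved that $X_{\pi,\lambda}+Y_{\pi,\psi}$ is a
cocycle whose class is independent of $\lambda$ \cite[Theorem 6.1]{KL}.
They noted that they knew of no direct proof simpler than their argument
\cite[Remark 6.1]{KL}.

We know of three approaches to this theorem. The original one exhibits
the modular section as the difference of two generators of square zero
of a Gerstenhaber algebra, and requires a computation of the coboundary
of $Y_{\pi,\psi}$. In the second, the modular class of a Lie algebroid
morphism \cite{GMM,KW} provides a cocycle, which must then be identified
with $2(X_{\pi,\lambda}+Y_{\pi,\psi})$. Kosmann-Schwarzbach and
Weinstein \cite{KW} make this identification by means of the generator
of \cite{KL}, and Grabowski \cite{Gr} describes their class in graded
geometry. In the third, the graph of $\pi$ is viewed as a Dirac structure
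defined by a pure spinor, and the modular section appears when the
twisted differential is applied to this spinor; see \cite{Me,Gu,ABM} and
\cite[Section 9]{survey}.

The proof below needs no generator, no characteristic class of a
representation and no Clifford module. It does not even use the Jacobi
identity for the bracket of 1-forms. Instead of separating
$X_{\pi,\lambda}$ from $Y_{\pi,\psi}$, we split their sum differently:
$$
\langle\alpha,X_{\pi,\lambda}+Y_{\pi,\psi}\rangle
=\dv_\lambda(\ps\alpha)+\langle F_\alpha,\pi\rangle,
\qquad F_\alpha=d\alpha-i_{\ps\alpha}\psi .
$$
These two terms are not tensorial in $\alpha$, but {\it each of them
satisfies the cocycle identity}. For the first, this is the basic
property of a divergence. For the second, the only terms that could
obstruct it cancel because $\wedge^2\ps$ is symmetric.

The ingredients are not new. Up to sign, $F_\alpha$ is the 2-form
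component of the inner derivation of the Courant algebroid defined by
$\ps\alpha+\alpha$ \cite{SW}, \cite[Section 2]{BCG}. In that language,
our two lemmas say that these derivations preserve the graph of $\pi$
and are compatible with brackets; each takes a few lines to prove
directly. The symmetry of $\wedge^2\ps$ is used, for the forms
$i_{\ps\alpha}\psi$, in one step of the proof of
\cite[Proposition 4.1]{KL}. What we add is that, when applied to the
forms $F_\alpha$, it yields the whole theorem.

Section \ref{prelim} recalls standard formulas. The proof consists of
the two lemmas of Section \ref{forms} and the computation in Section
\ref{main}. The remaining sections are not needed for it. In Section
\ref{comparison} we deduce the generator of square zero of \cite{KL} and
the comparison with \cite{ELW}, and in Section \ref{example} an example
settles a question of sign.

\section{Preliminaries: bivectors on Lie algebroids}\label{prelim}

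\subsection{Conventions}
Let $A$ be a Lie algebroid over $M$, with differential $d$. Forms are
sections of $\wedge^\bullet A^*$ and multivectors are sections of
$\wedge^\bullet A$. They are paired by
$\langle\omega,u_1\wedge\dots\wedge u_p\rangle=\omega(u_1,\dots,u_p)$.
A section $u$ of $A$ acts on functions through the anchor, written
$u\cdot f$, and on forms and multivectors by the Lie derivative $\Lie_u$,
which obeys the Leibniz rule for all contractions. On forms,
$$
\Lie_u=d\,i_u+i_ud,\qquad i_{[u,v]}=\Lie_ui_v-i_v\Lie_u,\qquad
\Lie_{[u,v]}=\Lie_u\Lie_v-\Lie_v\Lie_u .
$$
For a volume form $\lambda$, that is, a form of top degree without
zeros, define the divergence by $\Lie_u\lambda=(\dv_\lambda u)\lambda$.
The last formula, applied to $\lambda$, gives
\begin{equation}\label{div}
\dv_\lambda[u,v]=u\cdot\dv_\lambda v-v\cdot\dv_\lambda u .
\end{equation}
The divergence is local and insensitive to the sign of $\lambda$. We may
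therefore also let $\lambda$ be a density without zeros, so that $A$
need not be orientable.

For a bivector $\pi$, define $\ps:A^*\to A$ by
$\langle\beta,\ps\alpha\rangle=\pi(\alpha,\beta)$. {\it Throughout,
$\alpha,\beta,\gamma$ are 1-forms, and}
$$
x=\ps\alpha,\qquad y=\ps\beta,\qquad z=\ps\gamma .
$$
Since $\ps$ is skew-symmetric, any two $p$-forms $F$ and $G$ satisfy
\begin{equation}\label{sym}
\langle G,(\wedge^p\ps)F\rangle=(-1)^p\langle F,(\wedge^p\ps)G\rangle .
\end{equation}

\subsection{The Schouten square}
We shall use the following classical expression for the Schouten square
of an arbitrary bivector (see \cite{KM} for an equivalent form):
\begin{equation}\label{schouten}
\tfrac12[\pi,\pi](\alpha,\beta,\gamma)
=(\Lie_x\pi)(\beta,\gamma)-d\alpha(y,z).
\end{equation}

Because conventions vary, we check it for the bracket of \cite{KL}, in
which $[a\wedge b,a'\wedge b']$ is obtained from
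$[b,b']\wedge a\wedge a'$ by alternating in $a,b$ and in $a',b'$.
Locally $\pi=\frac12\sum a_k\wedge b_k$, with $\sum a_k\otimes b_k$
skew-symmetric in $\Gamma A\otimes_{\mathbb R}\Gamma A$. Then
$x=\sum\alpha(a_k)b_k$, and the left-hand side of \eqref{schouten} is the
cyclic sum of
$T(\alpha,\beta,\gamma)=\sum\alpha(a_k)\beta(a_l)\gamma([b_k,b_l])$.
On the other hand,
$$
\Lie_x\pi=\sum a_l\wedge[x,b_l]
=\sum\alpha(a_k)\,a_l\wedge[b_k,b_l]
+\sum\big(b_l\cdot\alpha(b_k)\big)\,a_l\wedge a_k .
$$
On $(\beta,\gamma)$, the last two sums take the values
$T(\alpha,\beta,\gamma)+T(\gamma,\alpha,\beta)$ and
$d\alpha(y,z)+T(\beta,\gamma,\alpha)$, as required.

\section{The 2-forms of a twisted Poisson structure}\label{forms}

\subsection{Definitions}
From now on $(\pi,\psi)$ is a {\it twisted Poisson structure} on $A$,
that is, a bivector and a 3-form such that
\begin{equation}\label{twisted}
d\psi=0,\qquad \tfrac12[\pi,\pi]=(\wedge^3\ps)\psi .
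\end{equation}
The associated bracket of 1-forms \cite{SW,R} is
$$
[\alpha,\beta]_{\pi,\psi}
=\Lie_x\beta-\Lie_y\alpha-d(\pi(\alpha,\beta))+\psi(x,y,\cdot\,),
$$
and its differential is given, on a function $f$ and on a section $c$ of
$A$, by $(d_{\pi,\psi}f)(\alpha)=x\cdot f$ and
\begin{equation}\label{diff}
(d_{\pi,\psi}c)(\alpha,\beta)
=x\cdot c(\beta)-y\cdot c(\alpha)-c([\alpha,\beta]_{\pi,\psi}).
\end{equation}
We use the notation \eqref{diff} for any $\mathbb R$-linear map
$c:\Gamma(A^*)\to C^\infty(M)$.

\subsection{Two identities}
To each 1-form $\alpha$ we attach the 2-form
$$
F_\alpha=d\alpha-i_x\psi .
$$
Since $\Lie_y\alpha=i_yd\alpha-d(\pi(\alpha,\beta))$, the bracket can be
written
\begin{equation}\label{bracket}
[\alpha,\beta]_{\pi,\psi}=\Lie_x\beta-i_yF_\alpha .
\end{equation}

\begin{lemma}\label{one}
$\Lie_x\pi=(\wedge^2\ps)F_\alpha$, and
$\ps[\alpha,\beta]_{\pi,\psi}=[x,y]$.
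\end{lemma}

\begin{proof}
By \eqref{schouten}, \eqref{twisted} and \eqref{sym},
$$
(\Lie_x\pi)(\beta,\gamma)=d\alpha(y,z)-\psi(x,y,z)=F_\alpha(y,z),
$$
which is the first formula. Hence
$[x,y]=\ps\Lie_x\beta+(\Lie_x\pi)^\sharp\beta
=\ps(\Lie_x\beta-i_yF_\alpha)$.
\end{proof}

\begin{lemma}\label{two}
$F_{[\alpha,\beta]_{\pi,\psi}}=\Lie_xF_\beta-\Lie_yF_\alpha$.
\end{lemma}

\begin{proof}
Since $\psi$ is closed, $dF_\alpha=-\Lie_x\psi$. So \eqref{bracket} and
Cartan's formulas give
\begin{align*}
d[\alpha,\beta]_{\pi,\psi}&=\Lie_xd\beta-\Lie_yF_\alpha-i_y\Lie_x\psi,\\
i_{[x,y]}\psi&=\Lie_xi_y\psi-i_y\Lie_x\psi .
\end{align*}
Subtract, and use $[x,y]=\ps[\alpha,\beta]_{\pi,\psi}$.
\end{proof}

\section{The modular class}\label{main}

\subsection{The modular section}
The sections $X_{\pi,\lambda}$ and $Y_{\pi,\psi}$ of $A$ are defined by
\begin{equation}\label{XY}
\langle\alpha,X_{\pi,\lambda}\rangle
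=\dv_\lambda x+\langle d\alpha,\pi\rangle,\qquad
\langle\alpha,Y_{\pi,\psi}\rangle=-\langle i_x\psi,\pi\rangle .
\end{equation}
The first expression is $C^\infty(M)$-linear, because replacing $\alpha$
by $f\alpha$ produces the extra terms $x\cdot f$ and
$\pi(df,\alpha)=-x\cdot f$. These are the sections given by formula
(6.1) and by the trace formula of Proposition 3.1 in \cite{KL}; see
Section \ref{example} concerning the sign of $Y_{\pi,\psi}$. The {\it
modular section} is $Z_{\pi,\psi,\lambda}=X_{\pi,\lambda}+Y_{\pi,\psi}$.
Thus
\begin{equation}\label{Z}
\langle\alpha,Z_{\pi,\psi,\lambda}\rangle=\dv_\lambda x+\theta(\alpha),
\qquad\text{where}\quad\theta(\alpha)=\langle F_\alpha,\pi\rangle .
\end{equation}

\subsection{The cocycle property}

\begin{theorem}[{\cite[Theorem 6.1]{KL}}]\label{theorem}
For any twisted Poisson structure on a Lie algebroid, and any volume form
or density $\lambda$, we have $d_{\pi,\psi}Z_{\pi,\psi,\lambda}=0$.
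Different choices of $\lambda$ give cohomologous cocycles.
\end{theorem}

\begin{proof}
The map $\alpha\mapsto\dv_\lambda x$ is annihilated by $d_{\pi,\psi}$, by
\eqref{div} and the second formula of Lemma \ref{one}. By the Leibniz
rule and the first formula of that lemma,
$$
x\cdot\theta(\beta)=\langle\Lie_xF_\beta,\pi\rangle
+\langle F_\beta,(\wedge^2\ps)F_\alpha\rangle .
$$
The last term is symmetric in $\alpha$ and $\beta$, by \eqref{sym}.
Therefore, by Lemma \ref{two},
\begin{equation}\label{key}
x\cdot\theta(\beta)-y\cdot\theta(\alpha)
=\langle\Lie_xF_\beta-\Lie_yF_\alpha,\pi\rangle
=\theta([\alpha,\beta]_{\pi,\psi}).
\end{equation}
So $d_{\pi,\psi}$ annihilates both terms of \eqref{Z}.

Any other choice is $f\lambda$, for a function $f$ without zeros. Since
$\dv_{f\lambda}x=\dv_\lambda x+x\cdot\ln|f|$, we obtain
$Z_{\pi,\psi,f\lambda}=Z_{\pi,\psi,\lambda}+d_{\pi,\psi}\ln|f|$.
\end{proof}

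\begin{remark}\label{jacobi}
The Jacobi identity \cite{SW,R}, which we have not used, follows from
the same two lemmas. By \eqref{bracket} and Lemma \ref{one},
$$
[\alpha,[\beta,\gamma]_{\pi,\psi}]_{\pi,\psi}
=\Lie_x\Lie_y\gamma-i_z\Lie_xF_\beta
-(i_{[x,z]}F_\beta+i_{[y,z]}F_\alpha).
$$
Alternating in $\alpha$ and $\beta$ leaves
$\Lie_{[x,y]}\gamma-i_zF_{[\alpha,\beta]_{\pi,\psi}}
=[[\alpha,\beta]_{\pi,\psi},\gamma]_{\pi,\psi}$.
\end{remark}

\section{Comparison with the other constructions}\label{comparison}

We now recover the other descriptions of the modular section given in
\cite{KL,KW}. The identities to be proved are local, so we take
$\lambda$ to be a volume form. We extend $[~,~]_{\pi,\psi}$ to the
Gerstenhaber bracket of forms, the biderivation for which
$[\alpha,f]_{\pi,\psi}=x\cdot f$.

\subsection{The class of Evens, Lu and Weinstein}

\begin{proposition}\label{trace}
$[\alpha,\lambda]_{\pi,\psi}=(\dv_\lambda x+2\theta(\alpha))\lambda$.
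Consequently,
\begin{equation}\label{twice}
[\alpha,\lambda]_{\pi,\psi}\otimes\lambda+\lambda\otimes\Lie_x\lambda
=2\langle\alpha,Z_{\pi,\psi,\lambda}\rangle\,\lambda\otimes\lambda .
\end{equation}
\end{proposition}

\begin{proof}
The derivation $[\alpha,\cdot\,]_{\pi,\psi}-\Lie_x$ vanishes on
functions, so it multiplies $\lambda$ by its trace on $A^*$. In dual
local frames $(e_k)$ and $(\epsilon^k)$ we have
$2\pi=\sum e_k\wedge\ps\epsilon^k$. By \eqref{bracket}, the trace is
$-\sum F_\alpha(\ps\epsilon^k,e_k)=2\theta(\alpha)$.
\end{proof}

The left-hand side of \eqref{twice} defines a representative of the
relative modular class of $\ps$ \cite{KW}, which for $A=TM$ is the
modular class of the Lie algebroid $T^*M$ \cite{ELW}. That class is
therefore twice the class of $Z_{\pi,\psi,\lambda}$, as stated in
\cite[Proposition 7.2]{KL} and \cite[Theorem 4.1]{KW}.

\subsection{The generator of square zero}
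Set $i_{u\wedge v}=i_ui_v$ and $\partial_\pi=d\,i_\pi-i_\pi d$. Let
$\underline\partial_{\pi,\psi}$ be the $C^\infty(M)$-linear operator of
order at most 2 on forms which is zero in degrees 0 and 1 and sends
$\alpha\wedge\beta$ to $-\psi(x,y,\cdot\,)$. The passage from
\eqref{key} to the next statement is an instance of Huebschmann's
correspondence between right module structures on functions and
generators of square zero \cite{H}.

\begin{proposition}[{\cite[Theorem 5.2 and (6.8)]{KL}}]
The operator
$\partial=\partial_\pi+\underline\partial_{\pi,\psi}+i_{Y_{\pi,\psi}}$
satisfies, for all homogeneous forms $\xi$ and $\eta$,
\begin{equation}\label{gen}
[\xi,\eta]_{\pi,\psi}=(-1)^{|\xi|}\big(\partial(\xi\wedge\eta)
-\partial\xi\wedge\eta-(-1)^{|\xi|}\xi\wedge\partial\eta\big).
\end{equation}
Moreover, $\partial^2=0$ and
$\partial\lambda=-i_{Z_{\pi,\psi,\lambda}}\lambda$.
\end{proposition}

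\begin{proof}
For a 2-form $\omega$, we have $i_\pi\omega=-\langle\omega,\pi\rangle$ and
$i_\pi(\alpha\wedge\omega)=-\langle\omega,\pi\rangle\alpha-i_x\omega$.
Hence $\partial_\pi\alpha=\langle d\alpha,\pi\rangle$ and
$$
\partial_\pi(\alpha\wedge\beta)=\langle d\alpha,\pi\rangle\beta
-\langle d\beta,\pi\rangle\alpha-\Lie_x\beta+i_yd\alpha .
$$
Adding the other two terms of $\partial$, we find
$$
\partial\alpha=\theta(\alpha),\qquad
\partial(\alpha\wedge\beta)
=\theta(\alpha)\beta-\theta(\beta)\alpha-[\alpha,\beta]_{\pi,\psi}.
$$
Together with $\theta(f\alpha)=f\theta(\alpha)-x\cdot f$, this proves
\eqref{gen} for $\xi$ and $\eta$ of degree 0 or 1. Since $\partial$ has
order at most 2, both sides of \eqref{gen} are biderivations, so they
agree in all degrees. It follows that
\begin{align*}
\partial^2(\alpha\wedge\beta)&=(d_{\pi,\psi}\theta)(\alpha,\beta),\\
\partial(\alpha\wedge\beta\wedge\gamma)
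&=\sum_{\rm cyclic}\big(\theta(\alpha)\beta\wedge\gamma
-[\alpha,\beta]_{\pi,\psi}\wedge\gamma\big),\\
\partial^2(\alpha\wedge\beta\wedge\gamma)
&=\sum_{\rm cyclic}\big((d_{\pi,\psi}\theta)(\alpha,\beta)\,\gamma
+[[\alpha,\beta]_{\pi,\psi},\gamma]_{\pi,\psi}\big).
\end{align*}
By \eqref{key} and Remark \ref{jacobi}, $\partial^2$ vanishes in degrees
at most 3. As $\partial^2=\frac12[\partial,\partial]$ has order at most
3, it is zero. Finally, \eqref{gen} and Proposition \ref{trace} give,
for every $\alpha$,
$$
\alpha\wedge\partial\lambda
=\theta(\alpha)\lambda-[\alpha,\lambda]_{\pi,\psi}
=-\langle\alpha,Z_{\pi,\psi,\lambda}\rangle\lambda
=-\alpha\wedge i_{Z_{\pi,\psi,\lambda}}\lambda ,
$$
which proves the last assertion.
\end{proof}

\section{An example}\label{example}

In \cite{KL}, $\langle\alpha,Y_{\pi,\psi}\rangle$ is described as one half
the trace of $\beta\mapsto\psi(x,\ps\beta,\cdot\,)$, which is
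\eqref{XY}. The section is also written there as $\ps(i_\pi\psi)$. The
two descriptions agree if, in the latter, $i_{u\wedge v}\psi$ is read as
$\psi(u,v,\cdot\,)$, whereas the reading $i_ui_v\psi$ gives the opposite
section. The following example shows that the sign in \eqref{XY} is the
only one for which the theorem holds.

Let $A=T\mathbb R^4$, with coordinates $t_k$ and $e_k=\partial/\partial
t_k$. Set $g=\exp(t_1t_3)$ and
$$
\pi=e_1\wedge e_2+g^{-1}e_3\wedge e_4,\qquad
\psi=t_3\,g\;dt_1\wedge dt_3\wedge dt_4 .
$$
Then $d\psi=0$, and both $\frac12[\pi,\pi]$ and $(\wedge^3\ps)\psi$ equal
$t_3g^{-1}e_2\wedge e_3\wedge e_4$. For
$\lambda=g\,dt_1\wedge\dots\wedge dt_4$, formulas \eqref{XY} give
$$
X_{\pi,\lambda}=-t_3e_2,\qquad Y_{\pi,\psi}=t_3e_2,\qquad
Z_{\pi,\psi,\lambda}=0 .
$$
Since $\ps dt_4=-g^{-1}e_3$ and $[dt_2,dt_4]_{\pi,\psi}=t_3\,dt_4$, we
find $(d_{\pi,\psi}Y_{\pi,\psi})(dt_2,dt_4)=g^{-1}$. Hence none of
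$X_{\pi,\lambda}$, $Y_{\pi,\psi}$ and $X_{\pi,\lambda}-Y_{\pi,\psi}$ is a
cocycle.

With the sign \eqref{XY}, the two contributions in \cite[Example 5]{KL}
also cancel, in agreement with the corrected value of that modular class
given by Kosmann-Schwarzbach and Yakimov \cite{KY}.

\end{document}
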